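\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{corollaryLetter}[theoremLetter]{Corollary}
\numberwithin{equation}{section}

\def\bC{\mathbf C}\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\bZ{\mathbf Z}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cX{\mathcal X}\def\sA{\mathsf A}\def\sB{\mathsf B}
\def\KKK{\mathrm{K3}}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Sym}{Sym}
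\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\def\bw#1{{\textstyle\bigwedge^{#1}}}

\begin{document}
\title{The hyperkähler fourfolds that admit a Coble type hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piroddi, Ríos Ortiz, Rojas and Song proved that a general polarized fourfold of $\KKK^{[2]}$-type with divisibility $1$ and square $4$ (respectively $6$) is the singular locus of a quartic in $\bP^9$ (respectively a cubic in $\bP^{14}$). We determine exactly which fourfolds have this property. In square $4$ the exceptions form the Heegner divisors of discriminant $2$, $6$, $8$ and $12$, as they conjectured. In square $6$ they form those of discriminant $2$, $8$, $14$, $18$ and $24$; along the last one the cubic acquires a node away from the fourfold. We also show that these Coble type hypersurfaces are all GIT stable.
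\end{abstract}

\maketitle

\section{Introduction}

Coble's cubic in $\bP^8$ is singular along a principally polarized abelian surface, and his quartic in $\bP^7$ along a Kummer threefold. In both cases one knows where the construction degenerates: at products and, in genus $3$, at hyperelliptic Jacobians. Piroddi, Ríos Ortiz, Rojas and Song \cite{PRRS}, building on \cite{RRS}, recently found a hyperkähler counterpart. Let $\cM_{2k}^{(1)}$ be the moduli space of fourfolds of $\KKK^{[2]}$-type with an ample class $H$ of Beauville--Bogomolov--Fujiki square $q(H)=2k$ and divisibility $1$. Their main theorems say that a \emph{general} member of $\cM_4^{(1)}$ is the singular scheme of a unique quartic in $\bP^9$, and a \emph{general} member of $\cM_6^{(1)}$ that of a unique cubic in $\bP^{14}$. The proof is by specialization, and does not identify the open sets on which this holds.

The purpose of this paper is to identify them. We write $\cD_e$ for the Heegner divisor of discriminant $e$ (see Section~\ref{ss:heegner}).

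\begin{theoremLetter}\label{thm:A}
Let $(X,H)\in\cM_4^{(1)}$. Then $|H|$ embeds $X$ in $\bP^9$ as the singular scheme of a quartic if and only if
\[
(X,H)\notin\cD_2\cup\cD_6\cup\cD_8\cup\cD_{12}.
\]
The quartic is then unique.
\end{theoremLetter}

\begin{theoremLetter}\label{thm:B}
Let $(X,H)\in\cM_6^{(1)}$. Then $|H|$ embeds $X$ in $\bP^{14}$ as the singular scheme of a cubic if and only if
\[
(X,H)\notin\cD_2\cup\cD_8\cup\cD_{14}\cup\cD_{18}\cup\cD_{24}.
\]
The cubic is then unique. Outside the first four divisors, $H$ is very ample and $X$ is a connected component of the singular scheme of a cubic. For a general member of $\cD_{24}\cap\cM_6^{(1)}$, this cubic is unique and has exactly one further singular point, an ordinary node.
\end{theoremLetter}

A general member of $\cD_{24}\cap\cM_6^{(1)}$ is the Hilbert square of a K3 surface of genus $13$. The node comes from the cohomology of three line bundles on it.

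We call $(X,H)$ a \emph{Coble fourfold} if it satisfies the equivalent conditions of either theorem.

\begin{corollaryLetter}\label{cor:C}
Every Coble fourfold is projectively normal, and its Coble type hypersurface is GIT stable. Taking singular loci identifies the geometric quotient of the space of these quartics by $\SL(10)$ with $\cM_4^{(1)}\smallsetminus(\cD_2\cup\cD_6\cup\cD_8\cup\cD_{12})$, and likewise for the cubics and the open set of Theorem~\ref{thm:B}.
\end{corollaryLetter}

In square $4$, this proves the conjectures of \cite[Section~6.1]{PRRS} on stability and on the image of the modular map. The model for such statements is the theorem of Laza and Looijenga on periods of cubic fourfolds \cite{Laza,Loo}. In that case an explicit parameter space is available. Here we use none, and work on the period space throughout. We do not describe the boundary of the GIT moduli space.

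Several of our tools have precedents. Borcherds relations and K3 pencils are used as in \cite{LO,MaP}, and Oberdieck \cite{Ob} applied Noether--Lefschetz series to similar questions on hyperkähler fourfolds. Eisenstein coefficients are used to detect negativity of Heegner divisors in \cite{BFZ}. The link between singular schemes and multiplicities of the discriminant goes back to \cite{AC}.

\subsection*{Structure of the paper}
Section~\ref{s:coble} studies Coble fourfolds and their limits. Its key point is that the Hessian of the hypersurface bounds the Fubini--Study volume form of $X$ by the holomorphic one. In Section~\ref{s:period} we single out finitely many \emph{short} Heegner divisors, prove that they are rigid, and compute Chern classes modulo them. Section~\ref{s:A} treats both squares at once, in three steps.

\textbf{Step 1.} Away from the short divisors the Hessian does not degenerate, and $|H|$ has no base points.

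\textbf{Step 2.} There, $|H|$ is an embedding, and $X$ is a connected component of the singular scheme.

\textbf{Step 3.} Further singular points occur along a divisor, whose class we compute.

In each step the obstruction is an effective divisor. Its class turns out to be zero, except in Step~3 for square $6$. Section~\ref{s:B} identifies that remaining divisor, and Section~\ref{s:moduli} proves stability.

\subsection*{Notation}
We fix $k\in\{2,3\}$, write $\cM=\cM_{2k}^{(1)}$, and set
\[
(d,n,c)=(4,10,5)\ \text{ if }k=2,\qquad (d,n,c)=(3,15,10)\ \text{ if }k=3 .
\]
Thus $\bP=\bP^{n-1}$ is the ambient space, $c=n-5$ is the codimension, and $cd=2n$. We put $\chi(m)=h^0(X,H^m)=\binom{km^2+3}{2}$ for $m\geq1$. When two values are given, the first is for $k=2$ and the second for $k=3$. On a Hilbert square $S^{[2]}$, the class induced by $L\in\Pic S$ is $L_2$, and $2\delta$ is the exceptional divisor. Standard facts on $\KKK^{[2]}$-type fourfolds are taken from \cite{Deb}.

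\section{Coble type hypersurfaces}\label{s:coble}

From now on a \emph{Coble fourfold} means a pair $(X,H)\in\cM$ that $|H|$ embeds as the singular scheme of a hypersurface $Y=Z(f)$ of degree $d$.

\subsection{First properties}

\begin{proposition}\label{p:first}
Let $X=\Sing Z(f)$ be a Coble fourfold.
\begin{enumerate}
\item $X$ is projectively normal.
\item The polars of $f$ form a basis of $H^0(\cI_X(d-1))$ and have no linear syzygy. Every form of degree $d$ singular along $X$ is a multiple of $f$.
\item Coble fourfolds form a dense Zariski open subset of $\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Near a point of $X$, $f$ is a sum of $c$ squares of analytic coordinates, so its minimal exponent is $c/2=n/d$. Write $(n+1)/d=p+\alpha$ with $p\in\bZ$ and $0<\alpha\le1$. By \cite[Corollary~C]{MP2}, the Hodge ideal $I_j(\alpha Y)$ is trivial at a point of $X$ exactly when $j+\alpha\leq n/d$, that is, when $j<p$. The Hodge filtration is compatible with differentiation, so $I_p(\alpha Y)$ contains the polars. Hence $I_p(\alpha Y)=\cI_X$.

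We now argue as in the vanishing theorem of \cite{MP1}. Since $\alpha d\in\bZ$, the filtered $D$-module $\cO(*Y)f^{-\alpha}$ is defined on all of $\bP$, and it is a summand of one underlying a mixed Hodge module. It has $F_{-1}=0$, $F_j=\cO((j+\alpha)d)$ for $0\le j<p$, and $F_p=\cI_X(n+1)$. By Saito's theorem \cite[2.g]{Sai}, the graded pieces of its de Rham complex, twisted by $\cO(m)$ with $m>0$, have no hypercohomology in positive degrees. Take the piece ending in degree $0$ with $\omega_\bP\otimes F_p/F_{p-1}$. Its other terms have no higher cohomology by Bott's formula. Therefore $H^1(\cI_X(m+1))=0$ for all $m>0$.

(2) The polars are independent, since $Y$ has only double points and so is not a cone. By (1), $h^0(\cI_X(d-1))=n$. A linear syzygy is a linear vector field killing $f$. It is tangent to $X$, hence scalar because $H^0(T_X)=0$, hence zero (compare \cite[Section~2.3]{PRRS}). If $f'$ is singular along $X$, then $\nabla f'=A\nabla f$ for a constant matrix $A$, and $A\Hess f$ is symmetric. For $x$ in the cone over $X$ we get $\Hess f(x)A^Tx=A\Hess f(x)x=0$. So the vector field $A^Tx$ is tangent to $X$, and $A$ is scalar.

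(3) Density is the main result of \cite{PRRS}. Together with (2) and semicontinuity, it shows that the space of forms singular along the fourfold has constant dimension $1$ near $X$. Thus $f$ deforms with $X$. The equality $X=\Sing Z(f)$ persists by flatness and Nakayama's lemma.
\end{proof}

\subsection{Behavior under specialization}\label{ss:special}

Let $\pi\colon\cX\to\Delta$ be a smooth family of hyperkähler fourfolds over a disc, with a line bundle $\cH$ such that $(X_t,H_t)$ is a Coble fourfold for $t\ne0$. Let $y=(y_1,\dots,y_n)$ be sections of $\cH$ that form a basis on $X_t$ for $t\neq0$ and are not all zero on $X_0$. They may be dependent on $X_0$. Let $\varphi_t\colon X_t\dashrightarrow\bP$ be the map they define. Let $f$ be a form of degree $d$ with coefficients in $\cO(\Delta)$, such that $\varphi_t(X_t)=\Sing Z(f_t)$ for $t\ne0$.

Trivialize $\omega_\pi$ by a form $\tau$. Differentiating along the fibers gives a section
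\[
w=y\wedge\partial_1y\wedge\dots\wedge\partial_4y
\]
of $\bw5\bC^n\otimes\cH^5\cong\bw c(\bC^n)^\vee\otimes\cH^5$. For $t\ne0$, the kernel of $\Hess f(y)$ is spanned by $y$ and the $\partial_iy$. Since $c(d-2)=10$, it follows that
\begin{equation}\label{e:a}
\bw c\Hess f(y)=a(t)\,w\otimes w
\end{equation}
for a meromorphic function $a$ on $\Delta$, invertible outside $0$.

\begin{lemma}\label{l:volume}
The function $a$ is holomorphic. If $a(0)\ne0$, then $\varphi_0$ is generically finite. If moreover $H_0$ is ample, then the $y_i$ have no common zero.
\end{lemma}

\begin{proof}
Let $\omega$ be the Fubini--Study form. Up to a constant, $\varphi_t^*\omega^4=|w|^2|y|^{-10}\,\tau\wedge\bar\tau$. The left side of \eqref{e:a} is homogeneous of degree $10$ in $y$, with bounded coefficients. So
\[
|a(t)|\,\varphi_t^*\omega^4\le C\,\tau\wedge\bar\tau
\]
with $C$ independent of $t$. Integrating over $X_t$ shows that $a$ is bounded. If $a(0)\ne0$, dominated convergence gives $\int\varphi_0^*\omega^4=H_0^4>0$, where the integral is taken outside the base locus.

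Let $\beta$ be the normalized blow-up of the base ideal on $X_0$, and write $\beta^*H_0=N+E$, with $N$ the moving part. We have shown that $N^4=H_0^4$, that is, $\sum_{i=0}^3E\cdot N^i\cdot\beta^*H_0^{3-i}=0$. If $H_0$ is ample, each term is nonnegative and $N+\beta^*H_0$ is ample. Hence $E=0$.
\end{proof}

\begin{lemma}\label{l:immersion}
Assume that $a(0)\ne0$ and that $H_0$ is ample. Put $X^\circ=\{w\ne0\}\subset X_0$. Then $\varphi_0$ maps $X^\circ$ isomorphically onto an open subscheme of $\Sing Z(f_0)$, and $X_0\smallsetminus X^\circ$ has codimension at least $2$.
\end{lemma}

\begin{proof}
The morphism $\varphi\colon\cX\to\bP\times\Delta$ is finite. Let $x\in X^\circ$. The Hessian has rank $c$ at $\varphi(x)$, so $c$ of the polars cut out a germ that is smooth of relative dimension $4$ over $\Delta$. By \eqref{e:a}, every preimage of $\varphi(x)$ lies in $X^\circ$, and so has a neighborhood mapping isomorphically onto this germ. As $\varphi_t$ is injective for $t\ne0$, there is only one preimage. This proves the first claim, and shows that $\varphi(\cX)$ is smooth at $\varphi(x)$.

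Suppose that $w|_{X_0}$ vanishes to order $m\geq1$ along a prime divisor, and let $x$ be a general point of it. Three affine coordinates of $\bP$ restrict to coordinates on the divisor near $x$. Their level set through $x$ is a transverse curve, with a parameter $u$. On this curve $d\varphi/du$ vanishes to order $m$, so
\[
\Hess f(\varphi(u))=\Hess f(\varphi(x))+O(u^{m+1}).
\]
If the rank at $\varphi(x)$ were at most $c-2$, all $c\times c$ minors would vanish to order at least $2m+2$. This contradicts \eqref{e:a}. So the rank is at least $c-1$, and the image of the germ $(\cX,x)$ is a hypersurface in a smooth germ of dimension $6$. It is smooth in codimension $1$ by the first paragraph, hence normal. The finite bimeromorphic map from $(\cX,x)$ onto it is then an isomorphism, which contradicts $w(x)=0$.
\end{proof}

\section{The period space}\label{s:period}

\subsection{Heegner divisors}\label{ss:heegner}

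Let $\Lambda$ be the $\KKK^{[2]}$ lattice, $h\in\Lambda$ the polarization, and
\[
M=h^\perp\cong U^{2}\oplus E_8(-1)^{2}\oplus\langle-2\rangle\oplus\langle-2k\rangle .
\]
The period space $\cP=\Gamma\backslash\Omega$ is the quotient of the period domain of $M$ by its stable orthogonal group. Multiplicities of divisors are always measured on $\Omega$. We denote by $\lambda$ the Hodge class, and put $|r|^2=-q(r)$. The divisor $\cD_e$ is the image of the hyperplanes $r^\perp$ with $r$ primitive in $M^\vee$ and $4k|r|^2=e$. By Eichler's criterion, the orbit of such an $r$ is determined by $|r|^2$ and its class in $M^\vee/M$.

Call $r\in M^\vee$, and the prime divisor it defines, \emph{short} if $0<|r|^2<2$. Consider the following sums of hyperplanes $y^\perp\subset\Omega$, taken over vectors with $q(y,h)=b$:
\[
\sA_b=\sum_{y\in\Lambda,\ q(y)=0}y^\perp\quad(1\le b\le k),\qquad
\sB_b=\sum_{y\in\Lambda^\vee,\ q(y)=-1/2}y^\perp\quad(0\le b\le k).
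\]
The projection $r$ of $y$ to $M^\vee$ has $4k|r|^2=2b^2$ in the first case and $2k+2b^2$ in the second. These projections represent all nonzero classes of $M^\vee/M$ up to sign. So the short divisors are the components of the $\sA_b$ and of $\sB_0,\sB_1,\sB_2$. Their discriminants are
\[
2,\,8;\ 4,\,6,\,12\quad(k=2),\qquad 2,\,8,\,18;\ 6,\,8,\,14\quad(k=3).
\]
A general point of $\sB_b$ is the period of $(S^{[2]},L_2-b\delta)$ with $L^2=2k+2b^2$. For $k=3$ we denote by $\cD'$ the support of $\sB_3$. It is irreducible and is not short.

By \cite[Theorem~6.1]{DM}, the complement of $\cM$ in $\cP$ is the union of $\cD_{2k}$ and two prime divisors, which we call \emph{walls}. The wall $\cW_1$ is defined by the roots of $M$ of divisibility $1$, and $\cW_2=\cD_{10k}$. For $k=3$ we have $\cD_{24}=\cW_1\cup\cD'$.

Let $\cU\subset\cP$ be the complement of the short divisors. We write $\equiv$ for equality in $H^2(\cP,\bQ)$ modulo their classes. This is the same as equality after restriction to $\cU$.

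\begin{lemma}\label{l:pic}
Every class in $H^2(\cP,\bQ)$ is congruent to a multiple of $\lambda$. We have $\cW_1\equiv33\lambda$, respectively $28\lambda$. For $k=3$ we have $\cD'\equiv20\lambda$.
\end{lemma}

\begin{proof}
By \cite{BLMM}, $H^2(\cP,\bQ)=\Pic(\cP)_\bQ$ is spanned by Heegner divisors. By \cite{Bor}, a linear form on this space turns their generating series into a holomorphic vector valued modular form of weight $11$. If it kills $\lambda$ and the short divisors, all exponents of this modular form are at least $1$. Dividing by the cusp form of weight $12$ gives a holomorphic form of weight $-1$, which must vanish. This proves the first claim.

Embed $M$ in $II_{2,26}$, with orthogonal complement $K(-1)$. The quasi-pullback of Borcherds' form $\Phi_{12}$ has weight $12$ plus the number of positive roots of $K$. Its divisor is cut out by the remaining pairs of roots of $II_{2,26}$ \cite{BKPS}. Embedding $\langle2\rangle\oplus\langle2k\rangle$ primitively in $E_8$ gives $K=D_5\oplus A_1$, respectively $A_5\oplus A_1$. The weight is $33$, respectively $28$, and the divisor is $\cW_1$ plus short divisors. For $k=3$ we can also use the inclusion $\langle2\rangle\oplus\langle6\rangle\subset A_2$ of index $2$. Then $K=E_6$, the weight is $48$, and the divisor is $\cW_1+\cD'$ plus short divisors.
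\end{proof}

\subsection{Rigidity of the short divisors}

\begin{proposition}\label{p:rigid}
If $Z$ is an effective divisor on $\cP$ with $Z\equiv0$, then every component of $Z$ is short.
\end{proposition}

We shall use degrees of Heegner divisors on the modular variety of an even lattice $T$ of signature $(2,2\kappa-2)$. They are normalized so that the divisor of a meromorphic modular form has degree equal to its weight. By \cite{BKuhn,BKuss}, the sum of the $r^\perp$ over all $r$ with $|r|^2=2m$ in a given class of $T^\vee/T$ has degree
\[
\frac{(2\pi)^\kappa\, m^{\kappa-1}}{\Gamma(\kappa)\sqrt{|\det T|}}\;\mathfrak S ,
\]
where $\mathfrak S$ is the singular series, that is, the product of the local densities. Our lattices $T$ will have, at every prime, a unimodular summand of rank at least $16$. The normalized Gauss sums modulo $l$ then have absolute value at most $l^{-8}$, so $\mathfrak S\le\sum_l\phi(l)l^{-8}=\zeta(7)/\zeta(8)<1.005$. The degree is therefore at most
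\begin{equation}\label{e:degree}
\frac{214\,m^{19/2}}{\sqrt{|\det T|}}\quad\text{if }\rk T=21,\qquad
\frac{266\,m^{9}}{\sqrt{|\det T|}}\quad\text{if }\rk T=20.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
There is a rational function $F$ whose divisor on $\cU$ is a positive multiple of $Z$. We show that $F$ has no poles on $\cP$. It is then constant, since the Baily--Borel boundary has codimension greater than $1$.

For each short divisor choose a primitive vector $r_i\in M^\vee$ defining it. Put $m_i=|r_i|^2/2\le3/4$, and let $p_i\ge0$ be the order of the pole of $F$ along it. If $p_i>0$, the leading coefficient $F_i$ of $F$ along $r_i^\perp$ is a nonzero meromorphic modular form of weight $-p_i$ for the lattice $T_i=M\cap r_i^\perp$. Its poles are bounded by the traces of the other short hyperplanes, with multiplicities $p_j$.

\emph{The divisor $\cD_{2k+8}$.} Here $T_i$ is the primitive lattice of K3 surfaces $(S,L)$ of genus $g=7$, respectively $8$. The poles of $F_i$ lie on hyperplanes $r^\perp$ with $r\in T_i^\vee$ and $|r|^2\le3/2$. On such a hyperplane there is a class $x\in\Pic S$ with
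\[
x^2=0,\ \ 0<xL\le4,\qquad\text{or}\qquad x^2=2,\ \ 0<xL\le g-1 .
\]
Since $x-L$ is not effective, every smooth curve in $|L|$ then has a $g^1_4$ or a $g^2_{g-1}$. Smooth curve sections of the Mukai varieties of genus $7$ and $8$ have neither \cite{Mu7,Mu8}. A general $(S,L)$ belongs to a Lefschetz pencil on a threefold section of the Mukai variety. Such a pencil gives a complete curve with $\deg\lambda>0$ that misses the poles. So $F_i$ would vanish identically, and we conclude that $p_i=0$.

\emph{The small divisors.} Call the short divisors other than $\cD_{2k+8}$ and $\cD_{18}$ \emph{small}. Their values $m_j$ are $\frac18,\frac12,\frac14,\frac38$, respectively $\frac1{12},\frac13,\frac14,\frac13$. Let $P$ be the maximum of $p_j\sqrt{m_j}$ over them.

Let $s_{ij}$ be the degree of the trace on $r_i^\perp$ of the other hyperplanes of type $j$. Sort the vectors $r\in r_j+M$ with $|r|^2=2m_j$ by $u=q(r,r_i)$, which runs over a coset of $\bZ$. For fixed $u$, their projections lie in one class of $T_i^\vee/T_i$. Put $\epsilon_j=1/2$ if $2r_j\in M$, and $\epsilon_j=1$ otherwise. Since $|\det T_i|=8km_i$, the bound \eqref{e:degree} gives
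\[
s_{ij}\le\frac{214\,\epsilon_j}{\sqrt{8km_i}}\sum_{u^2<4m_im_j}\Bigl(m_j-\frac{u^2}{4m_i}\Bigr)^{19/2}\le\frac{221\,\epsilon_j\,m_j^{19/2}}{\sqrt{8km_i}} .
\]
Here we used $4m_im_j\le9/4$ and $\sum_ue^{-38u^2/9}\le\sum_{u\in\bZ}e^{-38u^2/9}<1.03$. Taking the degree of $\dv F_i$ gives $p_i\le\sum_js_{ij}p_j$. The sum of $221m_j^9/\sqrt{8k}$ over the small divisors is less than $0.12$, respectively $0.005$. For $k=2$ we get $P\le0.12P$, so $P=0$ and we are done. For $k=3$ we get $P\le0.005P+1.47p$, where $p$ is the pole order along $\cD_{18}$. Hence $P\le1.5p$.

\emph{The divisor $\cD_{18}$.} Assume that $p>0$, and let $r$ define $\cD_{18}$. On $r^\perp$ the small divisors account for poles of total degree less than $0.01p$. So the leading coefficient of $F$ has a pole along $r^\perp\cap r'^\perp$ for some other $r'$ defining $\cD_{18}$. Choose $r'$ so that the order $p'$ of this pole is maximal. Any two such nonproportional vectors have product $\pm1/2$. The lattice $\langle r,r'\rangle$ is primitive in $M^\vee$: its index in its saturation is at most $2$, and $M^\vee$ has no vector with $|\cdot|^2=1$. So its orthogonal complement in $M$ has determinant $24$.

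Taking the leading coefficient once more gives a nonzero form of weight $-p-p'$ for this complement. Up to sign, the other vectors defining $\cD_{18}$ project into two classes, with $m=5/8$ and $m=1/2$. The vectors of each small type $j$ give at most four classes, with $m\le m_j$. By \eqref{e:degree},
\[
p+p'\le\frac{266}{\sqrt{24}}\Bigl(\bigl((\tfrac58)^9+(\tfrac12)^9\bigr)p'+4P\sum_{j\text{ small}}m_j^{17/2}\Bigr)\le0.9\,p'+0.1\,p .
\]
This is a contradiction.
\end{proof}

\subsection{Chern class computation}

Every point of $\Omega$ is the period of a marked fourfold on which $h$ is nef. On the deformation space of this pair we have vector bundles $\cV_m=\pi_*\cH^m$ of rank $\chi(m)$, and we put $\cV=\cV_1$. Two such families are isomorphic in codimension $1$, so the $\cV_m$ are well defined up to twisting $\cH$ by a line bundle from the base.

The line bundle $\cH$ need not exist globally. It does exist after pullback to the projective bundle of $\cV$, and this pullback is injective on rational cohomology. We may therefore compute with Chern classes as if $\cH$ were global, and allow rational twists. We fix the twist by requiring
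\begin{equation}\label{e:norm}
c_1(\cV)=2\lambda .
\end{equation}

\begin{proposition}\label{p:classes}
The pair $(c_1(\cV_2),c_1(\cV_3))$ is congruent to $(22\lambda,134\lambda)$, respectively $(34\lambda,264\lambda)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:pic}, it suffices to evaluate these classes on a rational $1$-cycle $C$ with $\lambda\cdot C=1$ that is orthogonal to all short divisors.

\textbf{Step 1: families of K3 surfaces.} Let $\rho$ be a family of quasi-polarized K3 surfaces of degree $L^2=2l$ over a complete curve, and write $\lambda$ also for the degree of its Hodge bundle. Let $\nu$ be its intersection number with the reduced divisor of roots orthogonal to $L$. Let $N_b$ be its intersection number with $\sum x^\perp$, summed over $x^2=0$, $xL=b$. As in \cite{MaP}, a class that exists along the whole family contributes $-\lambda$. By Grothendieck--Riemann--Roch,
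\[
\deg R\rho_*L^m+\tfrac12(lm^2+2)\lambda=\alpha m^3+\beta m,\qquad 12\beta=L\cdot c_2(T_\rho).
\]
The number $\gamma=\alpha-l\beta/2$ does not change when $L$ is twisted from the base.

We use two kinds of families over $\bP^1$. The first is a general anticanonical pencil on a Fano threefold $Z$. For it, $\alpha m^3+\beta m$ is the odd part of $\chi(Z,L^m)$, and there are $48-\chi_{\rm top}(Z)-K_Z^3$ nodal fibers. The second is the double cover of $\Sigma\times\bP^1$ branched along a general member of $|-2K_\Sigma\boxtimes\cO(2)|$, where $\Sigma$ is a smooth rational scroll. For it, $\alpha=0$, $\beta=-L\cdot K_\Sigma/2$, and there are $136$ nodal fibers. In both cases we make a double base change branched at the nodal fibers, take a small resolution, and divide all numbers by $2$. Then $\lambda=1$, and $\nu$ is half the number of nodal fibers.
\[
\renewcommand\arraystretch{1.15}
\begin{array}{c|l|c|c|c|c|c}
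&Z\text{ or }\Sigma&L^2&\gamma&\nu&N_2&N_3\\\hline
C_1&Z=\bP^3&4&-5/3&54&0&\\
C_2&\Sigma=\bP^1\times\bP^1,\ L=\cO(1,1)&4&-2&68&-2&\\
C_3&Z\text{ a quadric}&6&-35/12&49&0&0\\
C_4&Z\text{ a cubic}&6&-5/2&39&0&10\\
C_5&\Sigma\text{ the cubic scroll}&6&-15/4&68&-1&8\\
C_6&Z\text{ an intersection of two quadrics}&8&-4&40&0&0\\
C_7&Z=\bP^1\times\bP^2,\ L=\cO(1,1)&8&-9/2&48&0&-1\\
C_8&\Sigma=\bP^1\times\bP^1,\ L=\cO(1,2)&8&-6&68&-1&0
\end{array}
\]
Let us justify the last two columns. A class counted by $N_b$ cuts a $g^1_b$ on the smooth curves of $|L|$. So no fiber has such a class with $b=1$, and no fiber of a pencil has one with $b=2$. On a double scroll, the rulings by lines give classes $x$ with $b=2$. Any other such class $x'$ would have $xx'=1$ by the Hodge index theorem. Then $x-x'$ would be a root orthogonal to $L$ but not to $x$. This is impossible, since the roots orthogonal to $L$ come from nodes. This gives $N_2$. Finally, $N_3$ is determined by the relations
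\[
\nu=49\lambda-27N_2-N_3\quad(L^2=6),\qquad\nu=40\lambda-28N_2-8N_3\quad(L^2=8),
\]
valid when $N_1=0$. They come from the quasi-pullbacks of $\Phi_{12}$ with $K=E_6\oplus A_1$ and $K=A_7$.

\textbf{Step 2: Hilbert squares.} A family $C_i$ of degree $2k$ gives a curve $C_i'$ in $\cP$, by taking relative Hilbert squares with $H=L_2$. A family of degree $2k+2$ gives a curve $C_i''$, with $H=L_2-\delta$.

To intersect them with $\sA_b$ and $\sB_b$, write $y=x+j\delta$ with $2j\in\bZ$. Use the Hodge index theorem to bound $j$, and replace $x$ by $L-x$ where necessary. Since $N_1=0$, we obtain the following numbers, in which $\sA_3$ occurs only for $k=3$:
\begin{equation}\label{e:NL}
\begin{array}{c|cccccc}
&\sA_1&\sA_2&\sA_3&\sB_0&\sB_1&\sB_2\\\hline
C_i'&0&N_2&N_3&-2\lambda&0&2N_2\\
C_i''&0&(4-k)N_2&2N_3&0&N_2-\lambda&N_3
\end{array}
\end{equation}

The class $L_2$ is nef on all fibers. The nef cone is bounded by hyperplanes orthogonal to classes $x-j\delta\in\Lambda^\vee$ of square $-2$ or $-5/2$. If such a class is nonnegative on $L_2$ and negative on $L_2-\delta$, then $0\le xL<2j$. The Hodge index theorem leaves only $-\delta$ and $\pm R-\delta/2$, where $R$ is the exceptional curve of a nodal fiber. Of these, only $R-\delta/2$ is positive on the Kähler cone. It is the class of a line in the plane $R^{[2]}$, whose normal bundle in the total space is $\cO(-1)^3$. So $L_2-\delta$ becomes nef after these planes are flopped. On the common blow-up, one sees that each flop lowers $\deg R\pi_*H^m$ by $\sum_{i=0}^{m-1}\chi(\bP^2\times\bP^2,\cO(i-m,i))$. This is $0$ for $m\le2$, and $1$ for $m=3$.

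Twist $L$ so that $\beta=0$, and write $[\,\cdot\,]$ for $R\rho_*$ in K-theory. The direct image of $mL_2$ is $\Sym^2[L^m]$. Before the flops, those of $m(L_2-\delta)$ for $m=1,2,3$ are
\[
\bw2[L],\qquad \Sym^2[L^2]-[L^4],\qquad \bw2[L^3]-[\Omega_\rho\otimes L^6],
\]
as one sees by filtering by powers of the ideal of the diagonal. Therefore $Q(m)=\deg\cV_m+\chi(m)\lambda$ takes the values
\[
\begin{array}{c|ccc}
&Q(1)&Q(2)&Q(3)\\\hline
C_i'&(k+3)\gamma&8(4k+3)\gamma&81(3k+1)\gamma\\
C_i''&(k+2)\gamma&8(4k-1)\gamma-(8k+9)\lambda&81(3k-2)\gamma-(72k+52)\lambda-\nu
\end{array}
\]

\textbf{Step 3: the cycle.} Take
\[
C=\tfrac45C_3''+\tfrac65C_4''-C_5''+C_2'-C_1',\quad\text{respectively}\quad
C=4C_6''-2C_7''-C_8''+\tfrac15C_3'-\tfrac65C_4'+C_5' .
\]
Then $\lambda\cdot C=1$, and $C$ is orthogonal to the short divisors by \eqref{e:NL}. On $C$, the triple $(Q(1),Q(2),Q(3))$ is $(-8,-143,-916)$, respectively $(-13,-281,-1911)$. A twist of $\cH$ adds a multiple of $m\chi(m)$ to $Q(m)$, and \eqref{e:norm} requires adding $2m\chi(m)$. We obtain $(12,77,344)$, respectively $(17,139,699)$. It remains to subtract the values of $\chi$, which are $(10,55,210)$ and $(15,105,435)$.
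\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{s:A}

Until its last paragraph, this section applies to both values of $k$.

\subsection{A family across the walls}\label{ss:walls}

Let $(S,L)$ be the resolution of a nodal quartic, respectively of a nodal $(2,3)$ complete intersection. The period of $(S^{[2]},L_2)$ lies on both walls. Its section ring $\bigoplus_m\Sym^2H^0(L^m)$ is generated in degree $1$, as in \cite[Sections~4.2 and~5.3]{PRRS}. By semicontinuity, at a general point of either wall the system $|H|$ is free and embeds the contraction $\bar X$ of $X$.

Over a disc with coordinate $s$, transverse to a wall at a general point, the contraction $\cX\to\bar\cX\subset\bP\times\Delta$ has the following standard form.

\begin{itemize}
\item[$(\cW_1)$] A $\bP^1$-bundle $E\subset X_0$, with $q(E)=-2$, is contracted onto a K3 surface $S$ of degree $2k$ \cite{vGK}. This surface has Picard rank one at a very general point. Choose the disc invariant under the reflection in the wall. Then $\bar\cX$ is pulled back from a family over $t=s^2$ \cite{Ma1}, with equation $z_1^2+z_2^2+z_3^2=t$ transversally to $S$, and $\cX$ is a small resolution.
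\item[$(\cW_2)$] A Lagrangian plane $\Pi\subset X_0$ is contracted to a point \cite{WW}. Its normal bundle in $\cX$ is $\cO(-1)^3$. So $\bar\cX$ is locally the cone of $3\times3$ matrices $A$ of rank at most $1$, and the linear part of $s$ is $\tr A$.
\end{itemize}

Pass to a finite cover of $\cU$ given by a torsion-free principal congruence subgroup of sufficiently large level. Remove from the walls the proper closed subsets where this description fails, and choose one of the two small resolutions along each component of a wall. The local families then glue to a smooth proper family $\pi\colon\cX\to B$. The base $B$ contains the whole preimage of $\cM\cap\cU$, and $H^2(\cU,\bQ)\to H^2(B,\bQ)$ is injective.

The divisors on $B$ constructed below are intrinsic and avoid the Coble locus, so they come from algebraic divisors on $\cU$. By Proposition~\ref{p:rigid}, \emph{if such a divisor is effective and has class zero, then it is zero}.

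\subsection{Nondegeneracy of the Hessian}

Let $\cL$ be the kernel of the map $\Sym^d\cV\to\cV\otimes\cV_{d-1}$ that sends a form to the restriction of its gradient. It is reflexive of rank one by Proposition~\ref{p:first}, hence a line bundle. Let $f$ be a local generator. Formula \eqref{e:a} defines a meromorphic section $a$ of a line bundle on $B$ of class $2c_1(\cV)-4\lambda-c\,c_1(\cL)=-c\,c_1(\cL)$.

\begin{proposition}\label{p:unit}
The section $a$ has no zeros or poles. In particular $c_1(\cL)=0$. At the general point of every prime divisor of $B$, the polars of $f$ form a basis of the kernel of $\Sym^{d-1}\cV\to\cV_{d-1}$.
\end{proposition}

\begin{proof}
The complex
\[
\cV^\vee\otimes\cL\xrightarrow{\ \nabla f\ }\Sym^{d-1}\cV\longrightarrow\cV_{d-1}
\]
is a short exact sequence over the Coble locus. Let $\theta$ be its determinant, and put $\Theta=\dv\theta+\frac d2\dv a$. Since $cd=2n$, the contributions of $\cL$ to the class of $\Theta$ cancel. This class is $c_1(\cV_3)-67c_1(\cV)$, respectively $c_1(\cV_2)-17c_1(\cV)$. It is zero by Proposition~\ref{p:classes}.

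Restrict to a general disc transverse to a prime divisor, with coordinate $t$. Choose a basis $x_i$ of $\cV$ that puts $\nabla f$ in Smith normal form. Thus the forms $t^{-e_i}\partial f/\partial x_i$ are holomorphic and independent at $t=0$, and $\min e_i=0$. We have $\ord\theta=\ell-\sum e_i$, where $\ell$ is the length of the cokernel of the second map.

After extracting a root of $t$, put $y_i=t^{e_i/d}x_i$ and write $f(x)=f'(y)$. The coefficient of $y_{i_1}\cdots y_{i_d}$ in $f'$ has order at least $\max_je_{i_j}-\frac1d\sum_je_{i_j}\ge0$. So Lemma~\ref{l:volume} applies to $(y,f')$. The corresponding function $a'$ has order $\ord a-\frac2d\sum e_i$. Hence
\[
\ord\Theta=\ell+\tfrac d2\ord a'\ge0 .
\]
Thus $\Theta$ is effective, and so it is zero. It follows that $\ell=0$ and $a'(0)\ne0$.

Suppose that some $e_i$ is positive. By Lemma~\ref{l:volume} and \eqref{e:a}, at a general point of $X_0$ the kernel of $\Hess f'_0(y)$ is spanned by $y$ and its derivatives. So it lies in $\{y_i=0\}$. On the other hand, a monomial of $f_0'$ that contains $y_i$ involves only variables $y_j$ with $e_j=e_i$, and these vanish on $X_0$. As $d\ge3$, the $i$-th column of the Hessian vanishes on $X_0$. So the $i$-th basis vector is in the kernel, a contradiction. Therefore all $e_i$ are zero, and $a=a'$ is invertible.
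\end{proof}

Lemmas~\ref{l:volume} and~\ref{l:immersion} now apply to a general disc through any point of $\cM\cap\cU$. In particular, $\cH$ is free on every fiber of $\pi$.

\subsection{Very ampleness}

In this subsection $h=c_1(\cH)$. The symplectic form gives
\[
\ch\Omega_\pi=e^{\lambda/2}(4+t_2+t_4+\cdots),\qquad t_i\in H^{2i}(\cX,\bQ).
\]
On a fiber, $t_2=-c_2$, $h^4=12k^2$, $h^2t_2=-60k$, $t_2^2=828$ and $t_4=15$. Let $\kappa_1,\dots,\kappa_4\in H^2(B,\bQ)$ be the direct images of $h^5$, $h^3t_2$, $ht_2^2$ and $ht_4$. Grothendieck--Riemann--Roch reads
\[
c_1(\cV_m)+\chi(m)\lambda=\frac{\kappa_1}{120}m^5-\frac{\kappa_2}{72}m^3+\frac{5\kappa_3+12\kappa_4}{1440}m .
\]
By Proposition~\ref{p:classes},
\begin{equation}\label{e:kappa}
(\kappa_1,\kappa_2,5\kappa_3+12\kappa_4)=(96,-348,9168)\lambda,\quad\text{respectively}\quad(228,-576,10224)\lambda .
\end{equation}

\begin{proposition}\label{p:ample}
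For every $(X,H)\in\cM\cap\cU$, the system $|H|$ embeds $X$ as a connected component of the scheme $\Sing Z(f)$. Moreover, in $H^2(B,\bQ)$,
\begin{equation}\label{e:kappa2}
(\kappa_3,\kappa_4,\cW_2)=(1734,\tfrac{83}2,264)\lambda,\quad\text{respectively}\quad(1932,47,224)\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cJ$ be the bundle of relative $1$-jets of $\cH$. Let $j\colon\cV\to\cJ$ be the jet map and $\cF$ its cokernel. Consider the self-dual complex on $\cX$, in degrees $-3,\dots,0$,
\[
K^\bullet\colon\quad\cJ^\vee\otimes\cL\xrightarrow{\,j^T}\cV^\vee\otimes\cL\xrightarrow{\Hess f}\cV\otimes\cH^{d-2}\xrightarrow{\ j\ }\cJ\otimes\cH^{d-2}.
\]
Since $a$ is invertible, it is exact wherever $j$ is surjective. Put $\alpha=d/2$. The class $e^{(1-\alpha)h}\ch K^\bullet$ is twice the odd part of
\[
G=e^{\alpha h}(1+\ch\Omega_\pi)-e^{(\alpha-1)h}\ch\cV .
\]
Write $G_i$ for the component of $G$ in $H^{2i}$. Expanding gives
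\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
&k=2&k=3\\\hline
\pi_*(h^2G_3)&5\kappa_1+2\kappa_2+84\lambda&\frac52\kappa_1+\frac32\kappa_2+126\lambda\\
\pi_*(t_2G_3)&5\kappa_2+2\kappa_3+54\lambda&\frac52\kappa_2+\frac32\kappa_3+54\lambda\\
\pi_*G_5&\frac54\kappa_1+\frac43\kappa_2+2\kappa_4-\frac{105}2\lambda&\frac5{16}\kappa_1+\frac9{16}\kappa_2+\frac32\kappa_4-\frac{195}4\lambda
\end{array}
\]
We compute the same classes from the cohomology sheaves of $K^\bullet$.

\emph{Over $\cM$.} By Lemma~\ref{l:immersion}, the support of $\cF$ has dimension at most $2$ in each fiber, and it misses the general fiber. So it has codimension at least $3$. By the acyclicity lemma, $K^\bullet$ is a resolution of $\cF\otimes\cH^{d-2}$, and hence $\cF$ is zero or has pure codimension $3$. Each component of its support is then a family of surfaces over a divisor of $B$. Since $H$ is ample, the cycle of $\cF$ over $\cM$ defines an effective divisor $Z_\cF=\pi_*(h^2\cdot[\cF])$, which vanishes only if $\cF$ vanishes over $\cM$. We remove its intersection with the walls from $B$.

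\emph{Along $\cW_1$.} Over a transverse disc, $\cF=\Omega_{E/S}\otimes\cH=\cO_E(E)\otimes\cH$, where $E$ is viewed as a divisor of $X_0$. This sheaf has projective dimension $2$, so $\ker j$ is locally free. The Hessian identifies $\ker j$ with its twisted dual outside codimension $2$, and hence everywhere. So the class of $K^\bullet$ is that of $\cF$ minus that of its derived dual, suitably twisted. The contribution to the odd part of $G$ is the direct image from $X_0$ of the even part of $e^{\alpha h}(e^E-1)$. On $X_0$ we have $h^2E^2=-4k$, $t_2E^2=60$, $E^4=12$ and $h^3E=hE^3=t_2hE=0$.

\emph{Along $\cW_2$.} Here $K^\bullet$ resolves $\Omega_\Pi$. If $\xi$ is the class of a line in $\Pi$, the Chern character of this sheaf on $\cX$ is the direct image of $2-\xi^2/2$. Also $t_2\cdot\Pi=3$.

It follows that $\pi_*(h^2G_3)=\frac12Z_\cF-2k\cW_1$. By \eqref{e:kappa}, the left side is $-132\lambda$, respectively $-168\lambda$. By Lemma~\ref{l:pic}, this equals $-2k\cW_1$. So $Z_\cF$ has class zero, and is zero. Thus $j$ is surjective over $\cM$, and Lemma~\ref{l:immersion} gives the first claim. The other two classes are now
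\[
\pi_*(t_2G_3)=30\,\cW_1+3\,\cW_2,\qquad\pi_*G_5=(\tfrac12-k\alpha^2)\cW_1-\tfrac14\cW_2 .
\]
Together with \eqref{e:kappa}, these linear equations have \eqref{e:kappa2} as their unique solution.
\end{proof}

\subsection{Further singular points}\label{ss:residual}

Let $\Disc$ be the discriminant of forms of degree $d$. It takes values in $(\det\cV)^{d(d-1)^{n-1}}$. Let $\cJ_d$ be the bundle of relative $1$-jets of $\cH^d$, and let $\mu$ be the degree of $c_4(\cJ_d)$ on a fiber.

Over the total space of $\Sym^d\cV$, the $1$-jet of the universal form is a section of $\cJ_d$. The direct image of its zero cycle is a divisor of class $\pi_*c_5(\cJ_d)$. It parametrizes the forms $g$ that cut a singular divisor on the fiber $X_b$. Let $D_b(g)$ be its equation. This has degree $\mu$ in $g$, and $D_b\ne0$ for all $b\in B$ by Bertini's theorem.

\begin{lemma}\label{l:R}
There is a holomorphic section $R$ of a line bundle on $B$ such that
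\[
\Disc(f_b+\varepsilon g)=\varepsilon^\mu R(b)D_b(g)+O(\varepsilon^{\mu+1}).
\]
Over $\cM$, it vanishes exactly where $\Sing Z(f_b)\ne X_b$. The class of $\dv R$ is $7920\lambda$, respectively $6180\lambda$.
\end{lemma}

\begin{proof}
The variety of pairs $(x,g)$ with $g$ singular at $x$ is smooth, and maps properly and birationally onto $\{\Disc=0\}$. Its fiber over $f_b$ is $\Sing Z(f_b)$. So the analytic branches of the discriminant at $f_b$ correspond to the connected components of this scheme.

Let $b$ lie over $\cM$, and consider the branch given by $X_b$. Suppose that $D_b(g)\ne0$. Near $X_b\times\{0\}$, the zero scheme in $\bP\times\bC$ of the $1$-jet of $f_b+\varepsilon g$ is $X_b\times\{0\}$ itself. Its excess bundle is the quotient of $\cJ_d$ by the nowhere vanishing jet of $g$. So the line $f_b+\varepsilon g$ meets the branch with multiplicity exactly $\mu$. The tangent cone of the branch therefore has degree $\mu$ and is supported on the irreducible hypersurface $\{D_b=0\}$. Hence its equation is $D_b$.

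Any further branch raises the multiplicity of the discriminant. This proves the first two claims over $\cM$, and the formula extends to the walls because $D_b\ne0$ there.

The class of $\dv R$ is $2d(d-1)^{n-1}\lambda-\pi_*c_5(\cJ_d)$, where
\[
c_5(\cJ_d)=dh\bigl((dh+\tfrac\lambda2)^4-t_2(dh+\tfrac\lambda2)^2+\tfrac12t_2^2-6t_4\bigr).
\]
By \eqref{e:kappa} and \eqref{e:kappa2}, it equals $(157464-149544)\lambda$, respectively $(98304-92124)\lambda$.
\end{proof}

To bound the order of $R$ along a wall, we restrict to a transverse disc and fix a general $g$. That order is the intersection number at the origin of the axis $\varepsilon=0$ with the curve
\begin{equation}\label{e:curve}
\varepsilon^{-\mu}\Disc(f_s+\varepsilon g)=0 .
\end{equation}
Every nonzero critical value of $f_s/g$ that tends to $0$ with $s$ gives a branch of this curve.

\begin{lemma}\label{l:W1}
$R$ vanishes along $\cW_1$ to order at least $216$, respectively $196$.
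\end{lemma}

\begin{proof}
We work over the disc with coordinate $t=s^2$, where $\bar\cX$ is smooth. The surface $S\subset\bP$ is a quartic in $Z=\bP^3$, respectively a cubic section of a smooth quadric threefold $Z$. In both cases $S\in|\cO_Z(d)|$, so the polars of $f_0$ vanish on $Z$.

We claim that at some point of $S$ there is a tangent vector $\xi$ to $Z$ that is not tangent to $\bar\cX$. Otherwise $N_{S/Z}=\cO_S(d)$ is a subbundle of $N_{S/\bar\cX}$. The function $t$ gives a quadratic form on the latter, with values in $\cO_S$, whose conic bundle is $E$. The subbundle is isotropic because $H^0(\cO_S(-2d))=0$. So $E\to S$ has a section on which $K_{E/S}=\cO(E)|_E$ restricts to $\cO_S(d)$. This forces $E^4=K_{E/S}^3=-4kd^2$, whereas $E^4=12$. The claim follows.

Near such a point choose coordinates $z_1,z_2,z_3,u_1,u_2,\eta_1,\dots,\eta_{c-1}$ on $\bP$, depending on $t$, in which $\bar\cX$ is given by $\eta_0=\eta_1=\dots=\eta_{c-1}=0$ with $\eta_0=\sum z_i^2-t$. Then $f=\sum_{i,j\ge0}Q_{ij}\eta_i\eta_j$ with $Q$ symmetric. The matrix $Q$ is invertible on $\bar\cX\smallsetminus S$ by Proposition~\ref{p:unit}, and hence on $\bar\cX$. Put $\xi_j=d\eta_j(\xi)$, so that $\xi_0=0$ and some $\xi_j$ is nonzero. As $\xi$ is in the kernel of $\Hess f_0$, we have $\sum_jQ_{ij}\xi_j=0$ for $i\ge1$. Therefore $\sum_jQ_{0j}\xi_j\ne0$. This has two consequences.

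First, $\dot f=\partial_tf|_{t=0}$ vanishes on $S$ and has nonzero derivative along $\xi$. So $\dot f|_Z$ is an equation of $S$.

Second, follow an arc in $Z$ tangent to $\xi$, with parameter $v$. The $zz$-block of $\Hess f_0$ is a nonzero multiple of $vI_3$ up to $O(v^2)$, and the $z\eta$-block is $O(v)$. The $\eta\eta$-block tends to $2(Q_{ij})_{i,j\ge1}$, which has rank $c-2$. So at a general point of $Z$ the Hessian has rank $c+1$, which is the codimension of $Z$.

For general $g$, the pencil spanned by $\dot f$ and $g$ on $Z$ is an anticanonical Lefschetz pencil whose nodes lie in this open set. It has $108$, respectively $98$, singular members, like $C_1$ and $C_3$. By the implicit function theorem, each gives a critical value $\varepsilon_it+O(t^2)$ of $f_t/g$, with the $\varepsilon_i$ distinct and nonzero. Since $t=s^2$, each of these branches of \eqref{e:curve} meets the axis with multiplicity $2$.
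\end{proof}

\begin{lemma}\label{l:W2}
$R$ vanishes along $\cW_2$ to order at least $3$.
\end{lemma}

\begin{proof}
Choose coordinates $(A,\eta)\in\bC^9\times\bC^{c-4}$ on $\bP\times\Delta$ in which $\bar\cX=\{\rk A\le1,\ \eta=0\}$ and $s$ has linear part $\tr A$. The function $f/g$ is singular along $\bar\cX$. Hence
\[
f/g=u\det A+Q(\eta)+O\bigl(|A|^4+|\eta||A|^2+|\eta|^2|A|+|\eta|^3\bigr),
\]
with $u\in\bC$ and $Q$ a quadratic form. Along a general ray $A=vA_0$ in $\bar\cX$, the determinant of the normal Hessian is a nonzero constant times $u^4\det(Q)v^4$, up to $O(v^5)$. The entries of $w$ generate the Fitting ideal of $\Omega_\Pi$, which is $\cI_\Pi^2$. By \eqref{e:a} the determinant has order exactly $4$, so $u\det Q\ne0$.

Substitute $s=v^2$, $A=v^2A'$ and $\eta=v^3\eta'$. As $v\to0$, the function $v^{-6}f_s/g$ tends to $u\det A'+Q(\eta')$ on $\{\tr A'=1\}$. This limit has a nondegenerate critical point at $(I_3/3,0)$. So $f_s/g$ has a critical value asymptotic to $us^3/27$, and the corresponding branch of \eqref{e:curve} meets the axis with multiplicity at least $3$.
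\end{proof}

Subtracting these multiples of the walls from $\dv R$ leaves an effective divisor $R'$. By Lemma~\ref{l:pic} and \eqref{e:kappa2}, its class is
\begin{equation}\label{e:R}
\begin{aligned}
(7920-216\cdot33-3\cdot264)\lambda&=0&&\text{if }k=2,\\
(6180-196\cdot28-3\cdot224)\lambda&=20\lambda&&\text{if }k=3.
\end{aligned}
\end{equation}

\subsection{End of proof}

\begin{lemma}\label{l:short}
No Coble fourfold lies on a short divisor.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:first}, it suffices to consider a general member of each short divisor that meets $\cM$. We may assume that it is embedded, and we must find a linear syzygy among its equations of degree $d-1$. For $k=2$, any quadric containing $X$ provides one.

On $\sA_b$ there is a class $e\in\Pic X$ with $q(e)=0$ and $q(e,H)=b\le k$. Both $e$ and $H-e$ have nonnegative square and positive product with $H$. Each therefore has at least $3$ independent sections. This follows by semicontinuity from a very general deformation, on which the class is ample or defines a Lagrangian fibration \cite{Ma2}. Products of these sections give a $1$-generic $2\times3$ matrix of linear forms. Its minors are three independent quadrics containing $X$, and they have linear syzygies.

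A general member of $\sB_1$ is $(S^{[2]},L_2-\delta)$, which lies in the Plücker embedding of $\Gr(2,k+3)$. A general member of $\sB_2$ lies in a quadric if $k=2$, and in $\Gr(2,6)$ if $k=3$ \cite[Theorems~C and~D]{RRS}. The Plücker quadrics have linear syzygies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $k=2$, the short divisors that meet $\cM$ are $\cD_2,\cD_6,\cD_8$ and $\cD_{12}$. They contain no Coble fourfold by Lemma~\ref{l:short}. By \eqref{e:R} and Proposition~\ref{p:rigid} we have $R'=0$. So every member of $\cM\cap\cU$ is a Coble fourfold, by Proposition~\ref{p:ample} and Lemma~\ref{l:R}. Uniqueness is part of Proposition~\ref{p:first}.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{s:B}

Now let $k=3$. The divisors $R'$ and $\cD'$ have the same class, and we show that they coincide.

\subsection{Hilbert squares of K3 surfaces of genus \texorpdfstring{$13$}{13}}

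Let $(S,L)$ be a very general polarized K3 surface of degree $24$, and put $X=S^{[2]}$ and $H=L_2-3\delta$. The nef cone of $X$ is spanned by $L_2$ and $7L_2-24\delta$, so $H$ is ample. Thus $(X,H)$ is a very general member of $\cD'$. The space $H^*(X,-\delta)=\bw2H^*(S,\cO_S)$ is one-dimensional and sits in degree $2$.

\begin{lemma}\label{l:mult}
Multiplication by a general $s\in H^0(X,H)$ is an isomorphism $H^*(X,-\delta)\to H^*(X,H-\delta)$.
\end{lemma}

\begin{proof}
We specialize to a K3 surface whose Picard lattice has a basis $e_1,e_2,e_3$ with
\[
e_i^2=0,\qquad e_1e_2=5,\qquad e_1e_3=4,\qquad e_2e_3=3,
\]
and take $L=e_1+e_2+e_3$. A root $x=\sum x_ie_i$ satisfies $5x_1x_2+4x_1x_3+3x_2x_3=-1$, so no $x_i$ is zero. For $\{i,j,l\}=\{1,2,3\}$ we get
\[
(xe_i)(xe_j)=(e_ie_l)(e_je_l)x_l^2-e_ie_j>0 .
\]
So no root separates two of the $e_i$ or is orthogonal to one of them. We may therefore assume that all three are elliptic pencils with integral fibers.

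We write $e_i$ also for the induced class on $S^{[2]}$. Let $E_i\in|e_i-\delta|$ be the divisor of subschemes contained in a fiber of $|e_i|$. It is a $\bP^1$-bundle over the compactified relative Jacobian \cite{AK}, and a class $z$ has degree $q(z,E_i)$ on its rulings. We have $H=E_1+E_2+E_3$, and the products $q(H,E_i)$ are $3,2,1$. So $H$ has nonnegative product with every prime divisor, and is nef and big on a birational hyperkähler model. Hence $h^0(H)=15$, and the divisor $E_1+E_2+E_3$ deforms with $(S,L)$. By semicontinuity it suffices to show that the maps
\[
\cO(-\delta)\xrightarrow{E_1}\cO(e_1-2\delta)\xrightarrow{E_2}\cO(e_1+e_2-3\delta)\xrightarrow{E_3}\cO(H-\delta)
\]
have acyclic cokernels. The last two cokernels have degree $-1$ on the rulings of $E_2$ and $E_3$, so they are acyclic.

The first cokernel has Euler characteristic $1-1=0$. Push it forward along $E_1\to\bP^1$. On the fiber $F^{[2]}$ over a curve $F\in|e_1|$, it is the ideal of the divisor of nonreduced subschemes, so it has no sections. If $F$ is smooth it is acyclic, because restriction to the diagonal identifies $H^*(\cO_{F^{[2]}})$ with $H^*(\cO_F)$. The derived direct image is thus locally a generically bijective map of vector bundles in degrees $1$ and $2$. So it is a torsion sheaf placed in degree $2$. Its length is the Euler characteristic, which is $0$.
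\end{proof}

\begin{proposition}\label{p:node}
The quadrics containing $X\subset\bP^{14}$ have a common zero outside $X$.
\end{proposition}

\begin{proof}
The class $\delta'=2H-\delta$ has square $-2$, divisibility $2$ and $q(\delta',H)=6$. By the Torelli theorem, $(X,H,\delta')$ is again a very general triple of the above kind. Apply Lemma~\ref{l:mult} to $\delta$, and its Serre dual to $\delta'$. We find that the three spaces in
\[
H^2(X,-\delta)\xrightarrow{\ s\ }H^2(X,H-\delta)\xrightarrow{\ s'\ }H^2(X,2H-\delta)
\]
are one-dimensional, and that the two maps are given by nonzero linear forms $\ell(s)$ and $\ell'(s')$ on $H^0(H)$. The product $\ell(s)\ell'(s')$ is a linear function of $ss'\in H^0(2H)$. So $\ell'$ is proportional to $\ell$, and every quadric containing $X$ vanishes at the point $[\ell]\in\bP^{14}$.

Suppose that $[\ell]\in X$. This point depends algebraically on $(S,L)$. It therefore gives a rational section of the relative Hilbert square over the Hilbert scheme of smooth, primitively embedded K3 surfaces in $\bP^{13}$. That scheme is smooth and irreducible. By the valuative criterion of properness, every such K3 surface over a field $K\supset\bC$ then has a zero-cycle of degree $2$.

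Take the generic cubic section $S_K$ of a quadric $Q\subset\bP^4$ of rank $4$, where $K$ is the function field of $|\cO_Q(3)|$. If $F\subset S_K$ is a plane cubic, then $\cO(1)\otimes\cO(3F)$ is very ample and primitive of degree $24$. The universal cubic section is a projective bundle over $Q$, so intersection with $S_K$ gives a surjection $\mathrm{CH}_1(Q)\to\mathrm{CH}_0(S_K)$. Hence every zero-cycle on $S_K$ has degree divisible by $3$, a contradiction.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $k=3$, the short divisors that meet $\cM$ are the components of $\cD_2,\cD_8,\cD_{14}$ and $\cD_{18}$. They contain no Coble fourfold by Lemma~\ref{l:short}. Outside them Proposition~\ref{p:ample} applies.

By Proposition~\ref{p:node} and Lemma~\ref{l:R}, the divisor $R'-\cD'$ is effective. Its class is zero by \eqref{e:R} and Lemma~\ref{l:pic}. So $R'=\cD'$. Thus a member of $\cM\cap\cU$ equals $\Sing Z(f)$ exactly when it is not on $\cD'$. A member of $\cD'$ cannot be the singular scheme of another cubic, by the uniqueness in Proposition~\ref{p:first}. Since $\cD_{24}\cap\cM=\cD'\cap\cM$, this proves the equivalence.

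Let $b$ be a general point of $\cD'$. By Proposition~\ref{p:unit}, the polars of $f_b$ span the quadrics containing $X_b$, so the proof of uniqueness in Proposition~\ref{p:first} still applies. Near $f_b$ write $\Disc=\Psi_1\Psi_2$, where $\Psi_1$ defines the branch given by $X_b$. By the proof of Lemma~\ref{l:R}, $R(b')$ is a unit times $\Psi_2(f_{b'})$ for $b'$ near $b$. As $R$ vanishes to order one along $\cD'$, the germ $\{\Psi_2=0\}$ is smooth. By biduality, the variety of pairs $(x,g)$ is the projectivized conormal variety of the discriminant, so it maps isomorphically onto a smooth branch. The part of $\Sing Z(f_b)$ outside $X_b$ is therefore a single reduced point, that is, an ordinary node.
\end{proof}

\section{Moduli spaces}\label{s:moduli}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Projective normality was shown in Proposition~\ref{p:first}. Suppose that the form $f$ of a Coble fourfold $X$ is not stable. By the Hilbert--Mumford criterion there are coordinates $x_i$ and integer weights $e_i$, not all zero and with minimum $0$, such that every monomial of $f$ has weight at most $e=\frac dn\sum e_i$. After scaling the weights we may assume that $e\in\bZ$.

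On the constant family $X\times\Delta$ put $y_i=t^{e_i}x_i$ and $f'(y)=t^ef(x)$. The form $f'$ has holomorphic coefficients. Its function $a$ in \eqref{e:a} is a nonzero constant, because $ce=2\sum e_i$. By Lemmas~\ref{l:volume} and~\ref{l:immersion}, the coordinates of weight $0$ define a finite morphism $\varphi_0$. Outside codimension $2$, it identifies $X$ with an open subscheme $X^\circ$ of $\Sing Z(f'_0)$.

The one-parameter group with weights $e_i$ fixes $X^\circ$ pointwise, and $f_0'$ has weight $e$. So the normal bundle of $X^\circ$ splits into weight spaces, and the Hessian pairs the weights $j$ and $e-j$ perfectly, with values in $H^d$. The summands of positive weight are sums of copies of $H$. Two of them cannot be paired perfectly, since the determinant would be a section of a positive power of $H$ with no zeros in codimension $1$. Hence every positive $e_i$ equals $e$, and there are $n/d$ of them.

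For $k=2$ this is absurd, since $n/d=5/2$. For $k=3$ it gives $f'_0=\sum_{i=1}^5y_ig_i$, where the $g_i$ are quadrics in the ten variables of weight $0$. Then $\varphi_0(X)$ is a component of an intersection of five quadrics in $\bP^9$, so its degree is at most $32$. But its degree is $H^4=108$. Thus $f$ is stable.

The space of these forms therefore has a geometric quotient by $\SL(n)$. By Theorems~\ref{thm:A} and~\ref{thm:B}, taking singular loci maps this quotient bijectively onto the stated open subset of the normal variety $\cM$. This map is an isomorphism by Zariski's main theorem.
\end{proof}

\end{document}
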